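\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tGL}{\widetilde{\mathrm{GL}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\angles}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
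\newtheorem{hypothesis}[proposition]{Hypothesis}
\newtheorem{remark}[proposition]{Remark}

\title{On the Goldberg-Shahidi pairing and the lift of the trivial representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\pi$ be a selfdual supercuspidal representation of orthogonal type of $\GL(2n)$ over a $p$-adic field, and let $\sigma$ be a supercuspidal representation of a quasisplit $\SO(2n)$. W.-W.~Li evaluated the elliptic Goldberg-Shahidi pairing of $\pi$ and $\sigma$ and showed that it detects endoscopic transfer. We give a short proof of his theorem in which no transfer factor is computed. The twisted character of $\pi$ is compared with that of the lift of the trivial representation of $\SO(2n)$. The latter is the trace of a Fourier transform, hence a Gaussian integral.
\end{abstract}

\tableofcontents

\section{Introduction}
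\paragraph{History}
Let $F$ be a $p$-adic field and $(V,q)$ a quadratic space of dimension $2n$ such that $G=\SO(V,q)$ is quasisplit. View $\GL(2n)\times G$ as a Levi subgroup of $\SO(6n)$, and take a supercuspidal representation $\pi\boxtimes\sigma$ of it with $\pi$ selfdual. Shahidi \cite{Sh95} and Goldberg-Shahidi \cite{GS98} expressed the residue of the associated intertwining operator as a pairing of matrix coefficients, and Spallone \cite{Sp08} refined their formula. The elliptic part $R^{\mathrm{ell}}$ of this pairing was expected to detect whether $\pi$ is the endoscopic lift of $\sigma$.

Shahidi and Spallone \cite{SS10} treated $n=1$. For general $n$, Li \cite[Theorem 6.5.2]{Li13} evaluated $R^{\mathrm{ell}}$ whenever $\pi$ does not come from $\SO(2n+1)$. Starting from Arthur's character identities \cite{Ar13}, he proceeds in three steps.
\begin{enumerate}
  \item Conjugacy classes are parametrized by \'etale algebras, in order to compare two norm maps and to separate the endoscopic groups.
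  \item Arthur's identities are turned into identities of functions. This uses the twisted Weyl integration formula, its stable form, and matching measures on tori.
  \item The transfer factor is shown to be constant on the domain of integration. This uses Waldspurger's explicit formula \cite{Wa10}, invariants of regular nilpotent orbits, Hasse invariants and an $\varepsilon$-factor.
\end{enumerate}
We know of no other proof for general $n$. Related uses of Shahidi's method can be found in \cite{MS16,BP25}.

\paragraph{Goal of this article}
We prove Li's theorem (Theorem \ref{thm:main}) without these three steps. Let $\phi$ be the parameter of $\pi$, put $\chi=\det\phi$, and let $\Theta_\phi$ be the stable character of $\phi$. The idea is that the transfer factor does not depend on the representation, so it cancels when two character identities are compared. For the second identity we take the trivial representation, whose lift is the degenerate principal series $\pi_\chi=\chi\times\mathbf{1}_{\GL(2n-1)}$. The mere fact that transfer respects characteristic polynomials gives
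$$ \Theta_{\tilde\pi}(\delta)=\Theta_\phi(\gamma)\,\Theta_{\tilde\pi_\chi}(\delta) $$
when $\gamma$ is a norm of $\delta$. Here $\delta$ is a bilinear form on $F^{2n}$. It acts on $\pi_\chi$ by the Fourier transform with kernel $\psi_F(\pm\delta(v|w))$, so its trace is given by the Weil index of the quadratic form $\pm\delta(v|v)$. For the forms occurring in $R^{\mathrm{ell}}$ one always has $\delta(v|v)=-\frac12 q(v)$. The theorem then follows, as in \cite{Li13}, from the orthogonality of characters.

Like \cite{Li13}, we take Arthur's classification as input; it is needed even to state the theorem. Our additional input from it is the case of the trivial representation. We also make explicit a positive constant depending on the measures, which is absent from \cite{Li13}; see Remark \ref{rem:constant}.

Computing twisted characters on spaces of homogeneous functions is an idea of Flicker and Kazhdan \cite{FK88}. The closest precedent of Proposition \ref{prop:trace} is due to Flicker and Zinoviev \cite{FZ06}, who computed the elliptic twisted character of $\pi_\chi$ for $\GL(4)$, with $p$ odd and $\chi\neq1$ unramified. The appearance of Gaussian integrals as traces is familiar from the Weil representation \cite{Ho73}, and our use of the partial Fourier transform for $\GL(2)$ follows \cite{JL70}.

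\paragraph{Structure of this article}
Conventions are fixed in \S\ref{sec:notations}. In \S\ref{sec:fourier}, which involves no endoscopy, we compute the twisted character of $\pi_\chi$. In \S\ref{sec:endoscopy} we state Arthur's results and prove the identity displayed above. The pairing is defined and evaluated in \S\ref{sec:pairing}.

\section{Notations and conventions}\label{sec:notations}
\paragraph{Local fields}
Let $F$ be a non-archimedean local field of characteristic zero, with ring of integers $\mathfrak{o}$, uniformizer $\varpi$ and normalized absolute value $|\cdot|$. Fix a nontrivial additive character $\psi_F$. We use the selfdual measure $\mathrm{d}t$ on $F$, its powers on $F^m$, and $\mathrm{d}^\times t=|t|^{-1}\mathrm{d}t$. Recall that $[F^\times:F^{\times2}]=4/|2|$. Quadratic characters are allowed to be trivial. Groups are identified with their $F$-points. We write $\Sch(\cdot)$ for locally constant functions of compact support, and $\ch(x)$ for the characteristic polynomial of $x$.

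\paragraph{Quadratic spaces}
For a non-degenerate symmetric bilinear form $Q$ on $F^{2n}$, put $Q(v)=Q(v|v)$ and define the character $\chi_Q(a)=(a,(-1)^n\det Q)_F$ by the Hilbert symbol. The Weil index \cite{We64} depends only on the isometry class of $Q$, and satisfies
\begin{equation}\label{eqn:Weil}
  \int_{\varpi^{-k}\mathfrak{o}^{2n}}\psi_F(Q(v))\dd v=|\det 2Q|^{-\frac12}\gamma_{\psi_F}(Q)\quad(k\gg0),
  \qquad \gamma_{\psi_F}(aQ)=\chi_Q(a)\gamma_{\psi_F}(Q).
\end{equation}
The bound on $k$ is locally uniform in $Q$, because nearby forms are equivalent under $\GL(2n,\mathfrak{o})$.

An element of an even special orthogonal group is called \emph{very regular} if its eigenvalues are distinct. They then come in pairs $y,y^{-1}$ with $y\neq\pm1$, and over $\bar F$ there is a hyperbolic basis of eigenvectors.

\paragraph{Bilinear forms}
Let $H=F^{2n}$, with basis $e_1,\ldots,e_{2n}$. Let $\tGL(H)$ be the set of non-degenerate bilinear forms on $H$, with the two-sided action
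$$ (x\delta y)(v|w)=\delta(x^{-1}v|yw),\qquad x,y\in\GL(H). $$
Define $\Ad_\delta$ by $\delta x=\Ad_\delta(x)\delta$. For regular semisimple $\delta$ put $D(\delta)=\det(1-\Ad_\delta\,|\,\mathfrak{gl}(H)/\mathfrak{gl}(H)_\delta)$, where $\mathfrak{gl}(H)_\delta$ is the space of fixed vectors. The usual Weyl discriminant on a group $G$ is written $D^G$.

We use the base point and Whittaker datum of \cite{Li13}. Thus $\tilde\theta$ is the symplectic form with $\tilde\theta(e_i|e_{2n+1-i})=(-1)^i$ and all other entries zero. The involution $\theta=\Ad_{\tilde\theta}$ preserves the character $\lambda(u)=\psi_F(\sum_i u_{i,i+1})$ of the upper unitriangular group.

For $\delta=x\tilde\theta$ put $\nu(\delta)=x\theta(x)$. Since $\delta(w|v)=-\tilde\theta(v|x^{-1}w)=-\tilde\theta(\theta(x)v|w)$, this element is characterized by
\begin{equation}\label{eqn:nu}
  \delta(w|v)=-\delta(\nu(\delta)v|w).
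\end{equation}
We call $\delta$ \emph{very regular} if it is regular semisimple and $\nu(\delta)$ has distinct eigenvalues. The symmetric part of $\delta$ is $q_\delta(v|w)=\frac12(\delta(v|w)+\delta(w|v))$.

\paragraph{Representations}
An extension of an irreducible selfdual representation $\pi$ of $\GL(H)$ is a family of invertible operators $\tilde\pi(\delta)$ with $\tilde\pi(x\delta y)=\pi(x)\tilde\pi(\delta)\pi(y)$. On the regular semisimple set, its character $\Theta_{\tilde\pi}$ is a locally constant function \cite{Cl87}.

Arthur's \emph{normalized} extension \cite[\S2.2]{Ar13} is the following. If $\pi$ is tempered, $\tilde\pi(\tilde\theta)$ fixes the $\lambda$-Whittaker functional. In general $\pi$ is the Langlands quotient of $\Ind_P(\tau)$, with $P$ standard and $\theta$-stable and $\tau$ essentially tempered. Let $A$ be the operator from $\tau$ to $\tau\circ\theta$ that fixes the Whittaker functional. Then $\tilde\theta$ acts on $\Ind_P(\tau)$ by
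\begin{equation}\label{eqn:induced}
  h\longmapsto A\circ h\circ\theta,
\end{equation}
and $\tilde\pi$ is the quotient. Let $\bar P$ be the opposite parabolic. The convergent intertwining integral $\Ind_P(\tau)\to\Ind_{\bar P}(\tau)$ commutes with \eqref{eqn:induced}, since an involution preserves Haar measure. Hence $\tilde\pi$ is also the unique irreducible subrepresentation of $\Ind_{\bar P}(\tau)$, with the action \eqref{eqn:induced}.

\section{Twisted harmonic analysis on homogeneous functions}\label{sec:fourier}
\subsection{The Fourier model}
Let $\chi$ be a quadratic character of $F^\times$, and put $\epsilon=(-1)^{n-1}$. For $\Phi\in\Sch(H)$, $x\in\GL(H)$ and $\delta\in\tGL(H)$, set
$$ \omega(x)\Phi(v)=|\det x|^{-\frac12}\Phi(x^{-1}v),\qquad
   \omega(\delta)\Phi(v)=|\det\delta|^{\frac12}\int_H\psi_F(\epsilon\delta(v|w))\Phi(w)\dd w . $$
A change of variables gives $\omega(x\delta y)=\omega(x)\omega(\delta)\omega(y)$.

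Let $I_\chi$ be the space of locally constant functions $h$ on $H\smallsetminus\{0\}$ such that $h(tv)=\chi(t)|t|^{-n}h(v)$. The first formula above defines a representation $\pi_\chi$ of $\GL(H)$ on $I_\chi$. This is the normalized induction $\chi\times\mathbf{1}_{\GL(2n-1)}$, which is irreducible \cite[Theorem 4.2]{Ze80}. For $\Phi\in\Sch(H)$ put
$$ \Phi_\chi(v)=\int_{F^\times}\Phi(tv)\chi(t)|t|^n\dd^\times t,\qquad v\neq0 . $$

\begin{lemma}\label{lem:coinvariants}
  The map $\Phi\mapsto\Phi_\chi$ is an equivariant surjection $\Sch(H)\to I_\chi$. Its kernel is spanned by the functions $\omega(z)\Phi-\chi(z)\Phi$ with $z\in F^\times$.
\end{lemma}
\begin{proof}
  The map is clearly equivariant and kills these functions. The assertion holds with $\Sch(H\smallsetminus\{0\})$ in place of $\Sch(H)$, because $H\smallsetminus\{0\}\simeq F^\times\times\PP(H)$ as an $F^\times$-space. Finally, $\omega(\varpi)\Phi-\chi(\varpi)\Phi$ takes the value $(|\varpi|^{-n}-\chi(\varpi))\Phi(0)$ at the origin. So $\Phi$ lies in $\Sch(H\smallsetminus\{0\})$ after subtracting a multiple of this function.
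\end{proof}

Since $\omega(\delta)\omega(z)=\omega(z^{-1})\omega(\delta)$ and $\chi^2=1$, the operators $\omega(\delta)$ descend to $I_\chi$. They define an extension $\tilde\pi_\chi$ of $\pi_\chi$.

\subsection{Whittaker normalization}
\begin{lemma}\label{lem:Whittaker}
  The extension $\tilde\pi_\chi$ is the normalized one.
\end{lemma}
\begin{proof}
  Suppose first that $n=1$. Put $\hat\Phi(\xi,y)=\int_F\Phi(x,y)\psi_F(x\xi)\dd x$ and
  $$ \ell(\Phi)=\int_{F^\times}\hat\Phi(y^{-1},y)\chi(y)\dd^\times y . $$
  The integrand has compact support, and $\ell\neq0$. The operator $\omega(\tilde\theta)$ has kernel $\psi_F(yx'-xy')$. Therefore $\omega(z)$, $\omega\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\omega(\tilde\theta)$ change $\hat\Phi(\xi,y)$ into
  $$ \hat\Phi(z\xi,z^{-1}y),\qquad \psi_F(b\xi y)\hat\Phi(\xi,y),\qquad \hat\Phi(y,\xi), $$
  respectively. These formulas show in turn that $\ell$ factors through $I_\chi$, that it is a $\lambda$-Whittaker functional, and that $\tilde\theta$ fixes it.

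  For general $n$, write $H=H_+\oplus H_0\oplus H_-$, where the summands are spanned by the first $n-1$, the middle two, and the last $n-1$ basis vectors. By the choice of $\epsilon$, the restriction of $\epsilon\tilde\theta$ to $H_0=F^2$ is the base point $\tilde\theta_0$ of the case $n=1$. Let $\omega_0$ and $\pi_{\chi,0}$ be the representations attached to $H_0$. Define a surjection $p:\Sch(H)\to\Sch(H_0)$ by
  $$ p\Phi(v)=\int_{H_-}\Phi(v+w)\dd w . $$
  Let $P$ be the standard parabolic of type $(1,\ldots,1,2,1,\ldots,1)$, the block of size two being $H_0$. For $g\in\bar P$ with diagonal blocks $g_+,g_0,g_-$ we have
  \begin{equation}\label{eqn:p}
    p\,\omega(g)=|\det g_+|^{-\frac12}|\det g_-|^{\frac12}\,\omega_0(g_0)\,p,\qquad
    p\,\omega(\tilde\theta)=\omega_0(\tilde\theta_0)\,p .
  \end{equation}
  The first identity is a change of variables. The second is Fourier inversion, since $\tilde\theta$ puts $H_-$ in duality with $H_+$, and $H_-^\perp=H_0\oplus H_-$.

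  In particular $p$ commutes with the center, so it induces a nonzero map $\pi_\chi\to\pi_{\chi,0}$. The square root of the modulus character of $\bar P$ is $\prod_{i<n}|t_i/t_{2n+1-i}|^{i-n-1/2}$, where the $t_i$ are the diagonal entries. By \eqref{eqn:p}, the map $h\mapsto[g\mapsto p(\pi_\chi(g)h)]$ therefore embeds $\pi_\chi$ into $\Ind_{\bar P}(\tau)$, where
  $$ \tau=|\cdot|^{n-1}\boxtimes\cdots\boxtimes|\cdot|\boxtimes\pi_{\chi,0}\boxtimes|\cdot|^{-1}\boxtimes\cdots\boxtimes|\cdot|^{1-n}. $$
  It carries $\tilde\pi_\chi(\tilde\theta)$ to the operator \eqref{eqn:induced} with $A=\tilde\pi_{\chi,0}(\tilde\theta_0)$. Now $(P,\tau)$ is a Langlands datum, and $A$ fixes the Whittaker functional by the case $n=1$.
\end{proof}

\subsection{The twisted character}
\begin{proposition}\label{prop:trace}
  On the open set where $q_\delta$ is non-degenerate,
  $$ \Theta_{\tilde\pi_\chi}(\delta)=\begin{cases}
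    2\,\gamma_{\psi_F}(\epsilon q_\delta)\,|\det\delta|^{\frac12}\,|\det 2q_\delta|^{-\frac12}, & \text{if }\chi=\chi_{q_\delta},\\
    0, & \text{otherwise}.
  \end{cases} $$
\end{proposition}
\begin{proof}
  Let $f\in\Sch(\tGL(H))$ be supported in this set. The operator $\omega(f)$ has kernel
  $$ K(v,w)=\int_{\tGL(H)} f(\delta)|\det\delta|^{\frac12}\psi_F(\epsilon\delta(v|w))\dd\delta . $$
  This is a Fourier transform on the vector space of bilinear forms. Hence $K(v,w)$ is the value at $v\otimes w$ of an element of $\Sch(H\otimes H)$. It follows that
  $$ k(v,w)=\int_{F^\times}K(tv,w)\chi(t)|t|^n\dd^\times t,\qquad v,w\neq0, $$
  is locally constant and lies in $I_\chi$ in each variable. The integral of the absolute value is $O(\|v\|^{-n}\|w\|^{-n})$, which is locally integrable in $w$.

  Functions homogeneous of degree $|t|^{-2n}$ can be integrated over the compact space $\PP(H)$. We normalize this integral by
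  $$ \int_H\Psi(v)\dd v=\int_{\PP(H)}\int_{F^\times}\Psi(tv)|t|^{2n}\dd^\times t\dd v . $$
  Fubini's theorem gives
  $$ (\omega(f)\Phi)_\chi(v)=\int_H k(v,w)\Phi(w)\dd w=\int_{\PP(H)}k(v,w)\Phi_\chi(w)\dd w . $$
  So $\tilde\pi_\chi(f)$ has the locally constant kernel $k$, and its trace is the integral of $k(v,v)$. Write $t=ar^2$, with $a$ in a set of representatives of $F^\times/F^{\times2}$. Squaring is two-to-one with Jacobian $|2|$, and $K(ar^2v,v)=K(arv,rv)$. Therefore
  $$ \Theta_{\tilde\pi_\chi}(f)=\int_{\PP(H)}k(v,v)\dd v=\frac{|2|}{2}\sum_a\chi(a)|a|^n\int_HK(av,v)\dd v . $$
  The function $v\mapsto K(av,v)$ has compact support, so we may replace $H$ by a large lattice and integrate over $v$ first. By \eqref{eqn:Weil},
  $$ |a|^n\int_HK(av,v)\dd v=\int_{\tGL(H)} f(\delta)\,\chi_{q_\delta}(a)\,\gamma_{\psi_F}(\epsilon q_\delta)\,|\det\delta|^{\frac12}|\det2q_\delta|^{-\frac12}\dd\delta . $$
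  Finally, $\sum_a\chi(a)\chi_{q_\delta}(a)$ equals $4/|2|$ if $\chi=\chi_{q_\delta}$, and zero otherwise.
\end{proof}

\section{Twisted endoscopy for even orthogonal groups}\label{sec:endoscopy}
\subsection{Spectral transfer}
Let $\chi$ be a quadratic character, nontrivial if $n=1$. Let $G_\chi$ be the quasisplit group $\SO(2n)$ with discriminant character $\chi$. Denote by $s$ the automorphism of $G_\chi$ given by conjugation by a reflection.

A function $f'\in\Sch(G_\chi)$ is a \emph{transfer} of $f\in\Sch(\tGL(H))$ if its stable orbital integral at each very regular $\gamma$ is a certain linear combination of orbital integrals of $f$; see \cite{KS99} and \cite[\S2.1]{Ar13}. The classes $\delta$ that occur are those with norm $\gamma$. By the definition of the norm they satisfy
\begin{equation}\label{eqn:norm}
  \ch(\nu(\delta))=\ch(\gamma).
\end{equation}
The coefficients are the Whittaker-normalized transfer factors. Their values will play no role.

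By a \emph{parameter} for $G_\chi$ we mean a continuous bounded orthogonal representation $\phi$ of $\mathrm{W}_F\times\SU(2)\times\SU(2)$, of dimension $2n$ and determinant $\chi$, such that $\phi(1,1,-1)=1$. The last factor is Arthur's $\SU(2)$, and the last condition removes the signs from the character identity. The associated $L$-parameter is $(w,u)\mapsto\phi(w,u,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. Let $\pi_\phi$ be the corresponding representation of $\GL(H)$, and $\tilde\pi_\phi$ its normalized extension.

\begin{theorem}[Arthur, {\cite[\S2.1, Theorems 1.5.1 and 2.2.1]{Ar13}}]\label{thm:Arthur}
  Every $f\in\Sch(\tGL(H))$ has a transfer $f'$. To each parameter $\phi$ is attached a finite multiset $\Pi_\phi$ of $s$-orbits $\bar\sigma$ of irreducible unitary representations of $G_\chi$, such that
  $$ \Theta_\phi:=\frac12\sum_{\bar\sigma\in\Pi_\phi}(\Theta_\sigma+\Theta_{s\sigma}) $$
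  is stable and $\Theta_{\tilde\pi_\phi}(f)=\Theta_\phi(f')$.

  If $\phi$ is multiplicity-free and trivial on the last $\SU(2)$, then $\Pi_\phi$ consists of distinct orbits of square-integrable representations. Their number is the order of $S_\phi/\{\pm1\}$, where $S_\phi$ is the centralizer of $\phi$ in $\SO(2n,\C)$.
\end{theorem}

Let $\phi_\chi$ be the sum of $\chi$ and the irreducible representation of dimension $2n-1$ of the last $\SU(2)$. Then $\pi_{\phi_\chi}=\pi_\chi$, and $\tilde\pi_{\phi_\chi}=\tilde\pi_\chi$ by Lemma \ref{lem:Whittaker}. The following fact is well known; cf.\ \cite[Appendix B]{KrS24}.

\begin{lemma}\label{lem:trivial}
  The packet $\Pi_{\phi_\chi}$ consists of the trivial representation alone. Thus $\Theta_{\tilde\pi_\chi}(f)=\int_{G_\chi}f'$.
\end{lemma}
\begin{proof}
  We have $S_{\phi_\chi}=\{\pm1\}$. Exchanging the two copies of $\SU(2)$ therefore gives a tempered parameter whose packet has one element. The packet $\Pi_{\phi_\chi}$ is the image of that packet under Aubert duality (\cite[\S7.1]{Ar13}; see also \cite{AGIKMS}), so it has one element too. Every packet contains the $L$-packet of its associated $L$-parameter \cite[Proposition 7.4.1]{Ar13}. Here that $L$-parameter is $\chi\oplus\bigoplus_{|j|<n}|\cdot|^j$, which is the parameter of the trivial representation.
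\end{proof}

\subsection{Character relations}
Very regular elements of $G_\chi$ with the same characteristic polynomial are conjugate under $\Or(2n,\bar F)$, as one sees from hyperbolic eigenbases. They are thus stably conjugate up to $s$. Since $\Theta_\phi$ is stable and $s$-invariant, its value at a very regular $\gamma$ depends only on $\ch(\gamma)$.

\begin{proposition}\label{prop:ratio}
  Let $\phi$ be a parameter for $G_\chi$, and let $\delta\in\tGL(H)$ be very regular. Put $c=\Theta_\phi(\gamma)$ if some $\gamma\in G_\chi$ satisfies \eqref{eqn:norm}, and $c=0$ otherwise. Then
  $$ \Theta_{\tilde\pi_\phi}(\delta)=c\,\Theta_{\tilde\pi_\chi}(\delta). $$
\end{proposition}
\begin{proof}
  Let $\Omega$ be a compact open neighborhood of $\ch(\nu(\delta))$ among the monic separable polynomials of degree $2n$. The set $U=\{\gamma\in G_\chi:\ch(\gamma)\in\Omega\}$ is open, closed and invariant under stable conjugacy.

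  If $\Omega$ is small enough, then $\Theta_\phi=c$ on $U$. Indeed, there are finitely many conjugacy classes of maximal tori, so it suffices to check this on one torus $T$. By local constancy, $\Theta_\phi=c$ on a neighborhood of the fiber of $\ch|_T$ over $\ch(\nu(\delta))$. As $\ch|_T$ is proper, this neighborhood contains all nearby fibers.

  Now let $f$ be supported in the open set $\{\delta':\ch(\nu(\delta'))\in\Omega\}$, which contains $\delta$. By \eqref{eqn:norm}, the stable orbital integrals of a transfer $f'$ vanish outside $U$. The product of $f'$ with the characteristic function of $U$ is then another transfer, so we may assume that $f'$ is supported in $U$. Theorem \ref{thm:Arthur} and Lemma \ref{lem:trivial} give
  $$ \Theta_{\tilde\pi_\phi}(f)=\Theta_\phi(f')=c\int_{G_\chi}f'=c\,\Theta_{\tilde\pi_\chi}(f). $$
  Both twisted characters are constant near $\delta$, and the assertion follows.
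\end{proof}

\section{The Goldberg-Shahidi pairing}\label{sec:pairing}
Let $(V,q)$ be a quadratic space of dimension $2n$, other than the hyperbolic plane, such that $G=\SO(V,q)$ is quasisplit. Thus $G=G_{\chi_q}$, and its center $Z$ is compact.

\subsection{The section of the norm}
Identify $H$ with $V$ by any linear isomorphism. For very regular $\gamma\in G$, define $\delta_\gamma\in\tGL(H)$ by
$$ \delta_\gamma(v|w)=q((\gamma-1)^{-1}v|w). $$
This is the section $\delta_X(\gamma)$ of the Goldberg-Shahidi norm in \cite[\S6.2]{Li13}; the choice of $X$ there amounts to our identification. The first two identities below go back to \cite{GS98}.

\begin{lemma}\label{lem:section}
  The form $\delta=\delta_\gamma$ is very regular. Its stabilizer in $\GL(H)$ is the maximal torus of $G$ containing $\gamma$, and
  $$ \nu(\delta)=\gamma,\qquad q_\delta=-\tfrac12q,\qquad \frac{\det2q_\delta}{\det\delta}=\det(1-\gamma),\qquad D(\delta)=2^n\det(1-\gamma)D^G(\gamma). $$
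\end{lemma}
\begin{proof}
  The adjoint of $(\gamma-1)^{-1}$ is $(\gamma^{-1}-1)^{-1}=-(\gamma-1)^{-1}\gamma$. Hence $\delta(w|v)=-\delta(\gamma v|w)$ and
  $$ 2q_\delta(v|w)=\delta((1-\gamma)v|w)=-q(v|w). $$
  By \eqref{eqn:nu}, this proves the first three identities. It also shows that the stabilizer of $\delta$ is the centralizer of $\gamma$ in $\Or(V,q)$, which is the stated torus.

  Over $\bar F$, take a hyperbolic basis $v_{\pm1},\ldots,v_{\pm n}$ with $\gamma v_i=y_iv_i$ and $y_{-i}=y_i^{-1}$. The nonzero entries of $\delta$ are $d_i=\delta(v_i|v_{-i})=(y_i-1)^{-1}$, and $d_{-i}=-y_id_i$. On elementary matrices we get
  $$ \Ad_\delta(E_{i,j})=-\frac{d_{-i}}{d_{-j}}E_{-j,-i}. $$
  In particular $\Ad_\delta$ preserves a Borel pair. There are three kinds of contributions to $D(\delta)$.
  \begin{itemize}
    \item On diagonal matrices, the eigenvalues $1$ and $-1$ each occur $n$ times. This gives $2^n$.
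    \item On $E_{i,-i}$ the eigenvalue is $y_i$. These lines give $\det(1-\gamma)$.
    \item The planes $\angles{E_{i,j},E_{-j,-i}}$ with $j\neq\pm i$ are indexed by the roots of $G$. On such a plane $\det(1-\Ad_\delta)=1-y_i/y_j$. These planes give $D^G(\gamma)$. \qedhere
  \end{itemize}
\end{proof}

\subsection{Matrix coefficients}
Let $\pi$ and $\sigma$ be irreducible supercuspidal representations of $\GL(H)$ and $G$. Assume $\pi$ selfdual, and let $\tilde\pi$ be its normalized extension. Let $\mathcal{A}(\sigma)$ and $\mathcal{A}(\tilde\pi)$ be the spaces spanned by matrix coefficients. For $f_{\tilde\pi}(\delta)=\angles{\check u,\tilde\pi(\delta)u}$ put $f^\circ_{\tilde\pi}(1)=\angles{\check u,u}$, and extend this by linearity.

Fix Haar measures on $F^\times\backslash\GL(H)$, $G$ and $Z$. They determine the formal degrees $d(\pi)$ and $d(\sigma)$, the latter relative to $Z\backslash G$. The measure on $\Or(V,q)$ extends that on $G$. Each elliptic maximal torus $T$ of $G$ gets the measure with $\vol(T/Z)=1$, so that $\vol(T)=\vol(Z)$. For a class function $\alpha$ we abbreviate
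$$ \int_{\mathrm{ell}}\alpha(\gamma)\dd\gamma=\sum_T|N_G(T)/T|^{-1}\int_T\alpha(\gamma)\dd\gamma, $$
the sum being over the conjugacy classes of such tori. The very regular elements have full measure.

\begin{definition}[{\cite[\S6.4]{Li13}}]
  For $f_{\tilde\pi}\in\mathcal{A}(\tilde\pi)$ and $f_\sigma\in\mathcal{A}(\sigma)$, set
  \begin{multline*}
    R^{\mathrm{ell}}(f_{\tilde\pi},f_\sigma)=\int_{\mathrm{ell}}|D^G(\gamma)|^{\frac12}|D(\delta_\gamma)|^{\frac12} \\
    \times\left(\int_{Z\backslash\Or(V,q)}f_\sigma(y^{-1}\gamma y)\dd y\right)
    \left(\int_{F^\times\backslash\GL(H)}f_{\tilde\pi}(x^{-1}\delta_\gamma x)\dd x\right)\dd\gamma .
  \end{multline*}
\end{definition}

The inner integrals are given by Harish-Chandra's formula for supercuspidal characters \cite{HC70} and its twisted analogue. We recall the standard argument.

\begin{lemma}\label{lem:coefficients}
  For elliptic very regular $\gamma$, the two inner integrals are equal respectively to
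  $$ \frac{f_\sigma(1)}{d(\sigma)}(\Theta_\sigma+\Theta_{s\sigma})(\gamma)\qquad\text{and}\qquad\frac{f^\circ_{\tilde\pi}(1)}{d(\pi)}\Theta_{\tilde\pi}(\delta_\gamma). $$
\end{lemma}
\begin{proof}
  Consider the second integral, with $f_{\tilde\pi}=\angles{\check u,\tilde\pi(\cdot)u}$. For $f\in\Sch(\tGL(H))$ the operator $\tilde\pi(f)$ lies in $\pi\otimes\pi^\vee$, so Schur orthogonality gives
  $$ \int_{F^\times\backslash\GL(H)}\int_{\tGL(H)}f(\delta)f_{\tilde\pi}(x^{-1}\delta x)\dd\delta\dd x=\frac{\angles{\check u,u}}{d(\pi)}\,\mathrm{tr}\,\tilde\pi(f). $$
  The support of $f_{\tilde\pi}$ is compact modulo scalars. Conjugation by $z\in F^\times$ multiplies a form by $z^2$, so this support is also compact modulo conjugation by $F^\times$. The stabilizer of $\delta_\gamma$ is compact by Lemma \ref{lem:section}. Harish-Chandra's compactness lemma (see \cite[Lemma 2.1]{Ar88} for the twisted case) therefore confines $x$ to a fixed compact subset of $F^\times\backslash\GL(H)$ when $\delta$ is near $\delta_\gamma$. Shrinking the support of $f$ to $\delta_\gamma$ yields the formula.

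  The same argument applies to $\sigma$ on each of the two cosets of $G$ in $\Or(V,q)$.
\end{proof}

\subsection{Evaluation of the pairing}
Let $\phi$ be the $L$-parameter of $\pi$. It is irreducible and selfdual, hence either symplectic or orthogonal. In the symplectic case $\pi$ is said to come from $\SO(2n+1)$.

\begin{hypothesis}\label{hyp:orthogonal}
  The representation $\pi$ does not come from $\SO(2n+1)$.
\end{hypothesis}

Put $\chi=\det\phi$. If $n=1$ then $\chi\neq1$, because $\SO(2,\C)$ is abelian. Thus $\phi$ is a parameter for $G_\chi$ with $\pi_\phi=\pi$, and one says that $\pi$ comes from $G_\chi$. If $\chi=\chi_q$, let $\mult(\sigma:\phi)$ be twice the coefficient of $\Theta_\sigma$ in $\Theta_\phi$. Otherwise put $\mult(\sigma:\phi)=0$.

\begin{theorem}[{cf.\ \cite[Theorem 6.5.2]{Li13}}]\label{thm:main}
  Assume Hypothesis \ref{hyp:orthogonal}, and put $\kappa=2\,|2|^{n/2}\,\vol(Z)$. For all $f_{\tilde\pi}\in\mathcal{A}(\tilde\pi)$ and $f_\sigma\in\mathcal{A}(\sigma)$,
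  $$ R^{\mathrm{ell}}(f_{\tilde\pi},f_\sigma)=\kappa\cdot\frac{f^\circ_{\tilde\pi}(1)f_\sigma(1)}{d(\pi)d(\sigma)}\cdot\gamma_{\psi_F}(2(-1)^nq)\cdot\mult(\sigma:\phi). $$
  Consequently, $R^{\mathrm{ell}}\neq0$ exactly when $\pi$ comes from $G$ and the $s$-orbit of $\sigma$ belongs to $\Pi_\phi$.
\end{theorem}
\begin{proof}
  Let $\gamma\in G$ be very regular and put $\delta=\delta_\gamma$. Since $q_\delta=-\frac12q$, we have $\chi_{q_\delta}=\chi_q$ and $\epsilon q_\delta\simeq2(-1)^nq$.

  Suppose $\chi\neq\chi_q$. Then $\Theta_{\tilde\pi_\chi}(\delta)=0$ by Proposition \ref{prop:trace}, so $\Theta_{\tilde\pi}(\delta)=0$ by Proposition \ref{prop:ratio}. Lemma \ref{lem:coefficients} gives $R^{\mathrm{ell}}=0$.

  Suppose $\chi=\chi_q$. The same two propositions, together with Lemma \ref{lem:section}, give
  \begin{align*}
    |D(\delta)|^{\frac12}\Theta_{\tilde\pi}(\delta)
    &=|D(\delta)|^{\frac12}\,\Theta_\phi(\gamma)\cdot2\,\gamma_{\psi_F}(2(-1)^nq)\,|\det(1-\gamma)|^{-\frac12}\\
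    &=2\,|2|^{n/2}\,\gamma_{\psi_F}(2(-1)^nq)\,|D^G(\gamma)|^{\frac12}\,\Theta_\phi(\gamma).
  \end{align*}
  By Lemma \ref{lem:coefficients}, it remains to show that
  \begin{equation}\label{eqn:last}
    \int_{\mathrm{ell}}|D^G(\gamma)|\,(\Theta_\sigma+\Theta_{s\sigma})(\gamma)\,\Theta_\phi(\gamma)\dd\gamma=\vol(Z)\,\mult(\sigma:\phi).
  \end{equation}
  As $\ch(\gamma)=\ch(\gamma^{-1})$ and the members of $\Pi_\phi$ are unitary, we have $\Theta_\phi(\gamma)=\Theta_\phi(\gamma^{-1})=\overline{\Theta_\phi(\gamma)}$. For irreducible square-integrable $\sigma_1,\sigma_2$, the orthogonality relations \cite[Theorem 3]{Cl91} say that $\int_{\mathrm{ell}}|D^G|\,\Theta_{\sigma_1}\overline{\Theta_{\sigma_2}}$ equals $\vol(Z)$ if $\sigma_1\simeq\sigma_2$, and zero otherwise. Each of $\Theta_\sigma$ and $\Theta_{s\sigma}$ has coefficient $\frac12\mult(\sigma:\phi)$ in $\Theta_\phi$, whence \eqref{eqn:last}.
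\end{proof}

\begin{remark}\label{rem:constant}
  The formula in \cite{Li13} is printed without $\kappa$, and the measure on $Z$ is left unspecified there. Rescaling that measure rescales the ratio of the two sides, so only one normalization can give the printed formula. Theorem \ref{thm:main} shows that it is $\vol(Z)=(2\,|2|^{n/2})^{-1}$.

  With the customary choice $\vol(Z)=1$, the factor $2\,|2|^{n/2}$ must be inserted. The power of $|2|$ comes from the factor $2^n$ in $D(\delta)$. The factor $2$ is already visible for $n=1$ in the character identity of Labesse and Langlands \cite{LL79}, which involves $\sigma(\gamma)+\sigma(\gamma^{-1})=2\Theta_\phi(\gamma)$. The root of unity and the nonvanishing criterion agree with \cite{Li13} for every choice of measures.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar88} J.~Arthur. The local behaviour of weighted orbital integrals. \emph{Duke Math. J.}, 56:223--293, 1988.

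\bibitem{Ar13} J.~Arthur. \emph{The endoscopic classification of representations: orthogonal and symplectic groups}. Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AGIKMS} H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W. Shin. Local intertwining relations and co-tempered $A$-packets of classical groups. arXiv:2410.13504.

\bibitem{BP25} R.~Beuzart-Plessis. The Hiraga-Ichino-Ikeda conjecture on formal degrees for classical groups. arXiv:2508.08470.

\bibitem{Cl87} L.~Clozel. Characters of non-connected, reductive $p$-adic groups. \emph{Canad. J. Math.}, 39:149--167, 1987.

\bibitem{Cl91} L.~Clozel. Invariant harmonic analysis on the Schwartz space of a reductive $p$-adic group. In \emph{Harmonic analysis on reductive groups}, Progr. Math. 101, pages 101--121. Birkh\"auser, 1991.

\bibitem{FK88} Y.~Z. Flicker and D.~Kazhdan. On the symmetric square: unstable local transfer. \emph{Invent. Math.}, 91:493--504, 1988.

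\bibitem{FZ06} Y.~Z. Flicker and D.~Zinoviev. Twisted character of a small representation of $\GL(4)$. \emph{Int. J. Number Theory}, 2, 2006. arXiv:math/0606263.

\bibitem{GS98} D.~Goldberg and F.~Shahidi. On the tempered spectrum of quasi-split classical groups. \emph{Duke Math. J.}, 92:255--294, 1998.

\bibitem{HC70} Harish-Chandra. \emph{Harmonic analysis on reductive $p$-adic groups}. Lecture Notes in Math. 162. Springer, 1970.

\bibitem{Ho73} R.~Howe. On the character of Weil's representation. \emph{Trans. Amer. Math. Soc.}, 177:287--298, 1973.

\bibitem{JL70} H.~Jacquet and R.~P. Langlands. \emph{Automorphic forms on $\GL(2)$}. Lecture Notes in Math. 114. Springer, 1970.

\bibitem{KS99} R.~E. Kottwitz and D.~Shelstad. Foundations of twisted endoscopy. \emph{Ast\'erisque}, 255, 1999.

\bibitem{KrS24} A.~Kret and S.~W. Shin. Galois representations for even general special orthogonal groups. \emph{J. Inst. Math. Jussieu}, 23, 2024. arXiv:2010.08408.

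\bibitem{LL79} J.-P. Labesse and R.~P. Langlands. $L$-indistinguishability for $\mathrm{SL}(2)$. \emph{Canad. J. Math.}, 31:726--785, 1979.

\bibitem{Li13} W.-W. Li. On a pairing of Goldberg-Shahidi for even orthogonal groups. \emph{Represent. Theory}, 17:337--381, 2013. arXiv:1203.4714.

\bibitem{MS16} A.~Mitra and S.~Spallone. Towards a Goldberg-Shahidi pairing for classical groups. arXiv:1601.03581.

\bibitem{Sh95} F.~Shahidi. The notion of norm and the representation theory of orthogonal groups. \emph{Invent. Math.}, 119:1--36, 1995.

\bibitem{SS10} F.~Shahidi and S.~Spallone. Residues of intertwining operators for $\SO^*_6$ as character identities. \emph{Compos. Math.}, 146:772--794, 2010.

\bibitem{Sp08} S.~Spallone. Residues of intertwining operators for classical groups, with an appendix by F.~Shahidi. \emph{Int. Math. Res. Not.}, 2008, article rnn056.

\bibitem{Wa10} J.-L. Waldspurger. Les facteurs de transfert pour les groupes classiques: un formulaire. \emph{Manuscripta Math.}, 133:41--82, 2010.

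\bibitem{We64} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. \emph{Acta Math.}, 111:143--211, 1964.

\bibitem{Ze80} A.~V. Zelevinsky. Induced representations of reductive $p$-adic groups II. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 13:165--210, 1980.

\end{thebibliography}

\end{document}
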